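\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Many sums or many products of matrices]{The many sums and products problem for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $A\subset M_d(\bbc)$ is a finite set of matrices which generates a semisimple algebra then, for all $k\geq 3$,
\[\max(\abs{kA},\abs{A^{(k)}})\geq \abs{A}^{c(\log k/\log\log k)^{1/5}},\]
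where $c>0$ depends only on $d$. For an arbitrary finite set of matrices the same bound holds once $A$ is counted modulo the radical of the algebra it generates. Hence the Bourgain--Chang theorem is true in a finite-dimensional algebra of characteristic zero precisely when the algebra has no non-zero nilpotent element; in particular it is true for quaternions. We also show that if $A$ is a set of quaternions or of Hermitian matrices with $\abs{AA}\leq \abs{A}^{1+o(1)}$ then $\abs{hA}\geq \abs{A}^{h-o(1)}$ for each fixed $h$.
\end{abstract}

\maketitle

For a finite subset $A$ of a ring, write $kA=A+\cdots+A$ and $A^{(k)}=A\cdots A$ for its $k$-fold sum and product sets. The many sums and products problem, which goes back to Erd\H{o}s and Szemer\'{e}di \cite{ErSz83}, asks how large the larger of these two sets must be. Bourgain and Chang \cite{BoCh04} proved that, for all finite $A\subset\bbz$,
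\begin{equation}\label{eq-bc}
\max(\abs{kA},\abs{A^{(k)}})\geq \abs{A}^{f(k)}\quad\textrm{where }f(k)\to\infty\textrm{ as }k\to\infty,
\end{equation}
and P\'alv\"olgyi and Zhelezov \cite{PaZh21} obtained $f(k)\gg \log k/\log\log k$. Over $\bbr$ the bound \eqref{eq-bc} is much more recent. It holds with $f(k)=(\log k)^c$, by work of Mudgal \cite{Mu24} together with the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT25}. Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ26} have shown that over $\bbr$ one cannot do better than $f(k)\ll \log k/\log\log k$.

This paper is about the same problem for matrices, where the known sum-product estimates have exponents below $2$. For quaternions, results of Chang \cite{Ch05} and of Solymosi and Wong \cite{SoWo18} were improved by Basit and Lund \cite{BaLu19} to $\max(\abs{A+A},\abs{AA})\gg\abs{A}^{4/3+c}$. Chang \cite{Ch07} obtained an exponent $1+\epsilon(d)$ for real symmetric $d\times d$ matrices. There are further estimates of this kind for sets with invertible differences \cite{Ta09}, for well-conditioned matrices \cite{SoVu09}, and for diagonal matrices \cite{Mu21}. As far as we know, \eqref{eq-bc} was open even for the quaternions.

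Some hypothesis is needed, since the set
\begin{equation}\label{eq-example}
A=\left\{\begin{pmatrix}1&j\\0&1\end{pmatrix} : 1\leq j\leq n\right\}
\end{equation}
has $\abs{kA}=\abs{A^{(k)}}\leq k\abs{A}$. Nilpotence is also the basic obstruction in the structure theory of approximate subrings of Krupi\'nski and Machado \cite{KrMa26}. We show that for matrices it is the only obstruction to \eqref{eq-bc}.

Given a finite $A\subset M_d(\bbc)$, let $R$ be the unital $\bbc$-algebra generated by $A$. Its radical is the largest ideal of $R$ consisting of nilpotent matrices. We write $N(A)$ for the number of cosets of the radical which meet $A$.

\begin{theorem}\label{th-main}
For every $d\geq 1$ there is a constant $c>0$ such that, for all finite non-empty $A\subset M_d(\bbc)$ and all $k\geq 3$,
\[\max(\abs{kA},\abs{A^{(k)}})\geq N(A)^{c(\log k/\log\log k)^{1/5}}.\]
\end{theorem}

Neither the matrices nor their differences are assumed to be invertible. The set \eqref{eq-example} has $N(A)=1$. On the other hand $N(A)=\abs{A}$ in each of the following cases:
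\begin{enumerate}
\item $A$ has no common invariant subspace other than $\{0\}$ and $\bbc^d$ (then $R=M_d(\bbc)$ by Burnside's theorem);
\item every element of $A$ is normal, for example real symmetric or unitary (then $R$ is closed under adjoints, and so is semisimple);
\item no two distinct elements of $A$ have a nilpotent difference.
\end{enumerate}
The last case determines the finite-dimensional algebras in which the theorem of Bourgain and Chang is true.

\begin{corollary}\label{cor-algebra}
Let $\mathcal{D}$ be a finite-dimensional associative algebra over a field of characteristic zero. There is a function $f$ for which \eqref{eq-bc} holds for all finite non-empty $A\subset\mathcal{D}$ if and only if $\mathcal{D}$ has no non-zero nilpotent element.
\end{corollary}

Theorem~\ref{th-main} can also be read as an inverse theorem. The radical is strictly upper triangular in a suitable basis. So if $\abs{kA}$ and $\abs{A^{(k)}}$ are both at most $\abs{A}^b$, and $k$ is large in terms of $d$, $b$, and $\epsilon$, then in that basis $A$ is covered by at most $\abs{A}^\epsilon$ translates of the space of strictly upper triangular matrices.

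Our second result says that few long products force almost as many short sums as possible.

\begin{theorem}\label{th-main2}
Let $d\geq 1$, $h\geq 2$, and $b,\epsilon>0$. If $k$ is sufficiently large in terms of these parameters then every finite non-empty $A\subset M_d(\bbc)$ with $\abs{A^{(k)}}\leq N(A)^b$ satisfies
\[\abs{hA}\gg_{d,h}N(A)^{h-\epsilon}.\]
\end{theorem}

Both theorems follow from a single quantitative inequality, which is Theorem~\ref{th-precise} below.

Our third result assumes only that $AA$ is small. For real numbers, the assertion that $\abs{AA}\leq\abs{A}^{1+o(1)}$ implies $\abs{A+A}\geq\abs{A}^{2-o(1)}$ was known as the weak Erd\H{o}s--Szemer\'{e}di conjecture, and it now follows from \cite{Ch09,GGMT25}. We prove the $h$-fold version for matrices.

\begin{theorem}\label{th-main3}
Let $A\subset M_d(\bbc)$ be finite and non-empty. Suppose that either
\begin{enumerate}
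\item every element of $A$ is invertible, and no two distinct elements have a nilpotent difference, or
\item every element of $A$ is Hermitian.
\end{enumerate}
If $\abs{AA}\leq K\abs{A}$ with $K\geq 2$ then, for all $h\geq 2$,
\[\abs{hA}\geq K^{-O_d(h^5\log h)}\abs{A}^h.\]
\end{theorem}

The first case includes all sets of non-zero quaternions, via the usual embedding in $M_2(\bbc)$.

The exponent $1/5$ in Theorem~\ref{th-main} comes from the known bounds for unit equations and is unlikely to be sharp, although by \cite{BSSZ26} it cannot be replaced by anything larger than $1$. Our constants depend on $d$, and we do not make this dependence explicit.

Section~\ref{sec-defs} fixes notation and Section~\ref{sec-sketch} outlines the argument. In Section~\ref{sec-eig} we show that few products force the eigenvalues of all short words into a small number of multiplicative groups of low rank. Section~\ref{sec-add} converts this into a lower bound for sumsets, and the theorems are deduced in Sections~\ref{sec-many} and \ref{sec-doubling}.

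\section{Definitions}\label{sec-defs}

Logarithms are natural. From now on all implied constants may depend on $d$, and on nothing else unless indicated. We write $A^{(\leq \ell)}=A^{(1)}\cup\cdots\cup A^{(\ell)}$.

For a finite subset $Y$ of an abelian group, $E_{2h}(Y)$ is the number of solutions to
\begin{equation}\label{eq-energy}
y_1+\cdots+y_h-y_{h+1}-\cdots-y_{2h}=0\quad\textrm{with }y_j\in Y.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-cs}
\abs{hY}E_{2h}(Y)\geq \abs{Y}^{2h}.
\end{equation}

A finite subset $P$ of a group is a $K$-approximate group if $1\in P=P^{-1}$ and $P^{(2)}$ is covered by at most $K$ left translates of $P$. In that case $P^{(j)}$ is covered by at most $K^{j-1}$ left translates of $P$.

The rank of an abelian group $\Gamma$ is the dimension of $\Gamma\otimes\bbq$. Note that adjoining roots of its elements to a subgroup of $\bbc^\times$ does not change its rank. We measure the multiplicative structure of a set of matrices as follows.

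\begin{definition}
The \emph{spectral rank} of a set $W$ of complex square matrices is the rank of the subgroup of $\bbc^\times$ generated by the non-zero eigenvalues of all elements of $W$. We say that $W$ is \emph{$K$-tame} if it is a union of at most $K$ sets, each of spectral rank at most $\log K$.
\end{definition}

Thus, for $K\geq 2$, a union of $K^{O(1)}$ sets of spectral rank $O(\log K)$ is $K^{O(1)}$-tame.

\section{Sketch of the proofs}\label{sec-sketch}

For sets of numbers, the argument of Chang \cite{Ch06,Ch09} and Mudgal \cite{Mu24} runs as follows.
\begin{enumerate}
\item If $A^{(k)}$ is small then, by the pigeonhole principle as in \cite{BoCh04}, some $A^{(j)}$ has small multiplicative doubling.
\item By the weak polynomial Freiman--Ruzsa theorem, much of $A$ lies in a multiplicative group of small rank.
\item By bounds for unit equations, a subset of such a group has many sums.
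\end{enumerate}

Two things go wrong for matrices. If the matrices are invertible then a theorem of Breuillard, Green, and Tao \cite{BGT11} places much of $A$ in a coset of a triangular group. But a coset of a unipotent group can contain long arithmetic progressions, even ones whose differences are not nilpotent, so this alone gives no sums. If the matrices are singular then there is no ambient group at all, and $A^{(k)}$ can be far smaller than $A$.

We deal with both problems by following the eigenvalues of short words in $A$. The main step, Proposition~\ref{prop-semigroup}, is that $A^{(\leq d^2)}$ is $K^{O(1)}$-tame, where $K=2\abs{A^{(k)}}^{1/\log k}$.

For an invertible $g$, the coset $gH$ of a triangular group $H$ says little about the eigenvalues of $g$. The cosets $gH,g^2H,\ldots,g^LH$, for a suitable $L=O(1)$, do determine them, up to roots of unity and roots of eigenvalues of elements of $H$. Fixing all $L$ cosets costs only $K^{O(1)}$.

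For a singular word $w$ we pass to $b=w^d$, which is invertible on its image. We find a list of $O(1)$ words $c$ such that, for each $b$, some $c$ on the list has the same rank as $b$ and makes $cb$ invertible on $\im c$. The restrictions $s_1$ and $s_2$ of $cb$ and $cb^2$ to $\im c$ then lie in a fixed group, and the eigenvalues of $s_1^{-1}s_2$ are exactly the non-zero eigenvalues of $b$. This reduces the problem to the invertible case.

To get from eigenvalues to sums we use the trace form, as in Burnside's classical finiteness arguments for linear groups. Let $w_1,\ldots,w_e$ be short words which form a basis of the algebra generated by $A$. The linear map
\[x\mapsto(\tr(xw_1),\ldots,\tr(xw_e))\]
takes exactly $N(A)$ values on $A$. By tameness, on a large part of its image every coordinate is a sum of at most $d$ elements of one group of small rank. We then show, using unit equations and Shearer's inequality, that any set of such vectors has almost the least possible higher energies.

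\section{Finding eigenvalues in groups of small rank}\label{sec-eig}

\subsection{Invertible matrices}
We use the following known results. They are due, respectively, to Tao \cite[Section 3]{Ta08}, to Breuillard, Green, and Tao \cite[Theorem 2.5]{BGT11}, to Mal'cev (see \cite[Theorem 3.6]{We73}), and to Gowers, Green, Manners, and Tao \cite[Theorem 1.3]{GGMT25}.

\begin{theorem}\label{th-tools}
Let $K\geq 2$.
\begin{enumerate}
\item If $S$ is a finite non-empty subset of a group and $\abs{S^{(3)}}\leq K\abs{S}$ then $(S\cup S^{-1}\cup\{1\})^{(3)}$ is a $K^{O(1)}$-approximate group.
\item Every $K$-approximate group in $\GL_d(\bbc)$ is covered by $K^{O(1)}$ left cosets of a nilpotent subgroup.
\item Every solvable subgroup of $\GL_d(\bbc)$ has a subgroup of index $O(1)$ which is upper triangular in some basis.
\item If $D\subset\bbz^n$ is finite and non-empty and $\abs{D+D}\leq K\abs{D}$ then some coset of a subgroup of rank $O(\log K)$ contains at least $K^{-O(1)}\abs{D}$ elements of $D$. The constants here do not depend on $n$.
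\end{enumerate}
\end{theorem}

The last three of these combine to give the following.

\begin{lemma}\label{lem-cosets}
Let $K\geq 2$ and let $P\subset\GL_d(\bbc)$ be a $K$-approximate group. Then $P$ is covered by $K^{O(1)}$ left cosets of a group $H$ which is upper triangular in some basis and has spectral rank $O(\log K)$.
\end{lemma}
\begin{proof}
By parts (2) and (3) of Theorem~\ref{th-tools} we may choose a basis so that $P$ meets only $K^{O(1)}$ left cosets of the group $T$ of all invertible upper triangular matrices. Let $Q=P^{(2)}\cap T$. If $p,p'\in P$ lie in the same left coset of $T$ then $p'\in pQ$, so $P$ is covered by $K^{O(1)}$ left translates of $Q$. It is therefore enough to cover $Q$.

The set $QQ$ is contained in $P^{(4)}\cap T$, and $P^{(4)}$ is covered by at most $K^3$ translates $xP$. If $t\in xP\cap T$ then $xP\cap T\subseteq tQ$. Hence $QQ$ is covered by at most $K^3$ sets $tQ$ with $t\in T$.

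Let $G$ be the quotient of $(\bbc^\times)^d$ by its torsion subgroup, and let $\phi:T\to G$ be the homomorphism given by the diagonal. The set $D=\phi(Q)$ satisfies $\abs{DD}\leq K^3\abs{D}$, and it generates a group isomorphic to $\bbz^n$ for some $n$. By part (4) there is a subset $D'\subseteq D$ of size at least $K^{-O(1)}\abs{D}$ in one coset of a subgroup $\Lambda\leq G$ of rank $O(\log K)$. If $D$ meets $m$ cosets of $\Lambda$ then
\[m\abs{D'}\leq \abs{DD'}\leq K^3\abs{D},\]
so $m\leq K^{O(1)}$. Thus $Q$ is covered by $K^{O(1)}$ left cosets of $H=\phi^{-1}(\Lambda)$. The eigenvalues of elements of $H$ are their diagonal entries, so the spectral rank of $H$ is at most $d$ times the rank of $\Lambda$.
\end{proof}

The next lemma recovers eigenvalues from cosets. Note that neither $g$ nor $g_0$ is assumed to normalise $H$.

\begin{lemma}\label{lem-powers}
Let $H\leq\GL_d(\bbc)$ be a group of upper triangular matrices, and let $q=d!$ and $L=d^2+q$. Suppose that $g,g_0\in\GL_d(\bbc)$ satisfy
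\[g^iH=g_0^iH\quad\textrm{for }1\leq i\leq L.\]
Then every eigenvalue of $g^q$ is the product of an eigenvalue of $g_0^q$ and an eigenvalue of an element of $H$.
\end{lemma}
\begin{proof}
Let $u_i=g_0^{-i}g^i$, so that $u_i\in H$ for $0\leq i\leq L$. Then
\begin{equation}\label{eq-conj}
g_0^{-i}u_1g_0^i=u_{i+1}u_i^{-1}\in H\quad\textrm{for }0\leq i<L.
\end{equation}
For $j\geq 0$ let
\[\mathcal{T}_j=\{x\in M_d(\bbc) : g_0^{-i}xg_0^i\textrm{ is upper triangular for all }0\leq i\leq j\}.\]
These form a decreasing chain of unital algebras, so $\mathcal{T}_j=\mathcal{T}_{j+1}$ for some $j<d^2$. Call this algebra $\mathcal{T}$. If $x\in\mathcal{T}_{j+1}$ then $g_0^{-1}xg_0\in\mathcal{T}_j$, so conjugation by $g_0$ is an automorphism of $\mathcal{T}$. By \eqref{eq-conj} we have $u_1\in\mathcal{T}$. Hence all the elements in \eqref{eq-conj} lie in $\mathcal{T}$, and multiplying them together gives $u_q\in\mathcal{T}$.

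The nilpotent elements of $\mathcal{T}$ are those with zero diagonal. They form an ideal $\mathfrak{n}$, which is preserved by conjugation by $g_0$. The quotient $\mathcal{T}/\mathfrak{n}$ is a unital subalgebra of $\bbc^d$, so it is isomorphic to $\bbc^e$ for some $e\leq d$. An algebra automorphism of $\bbc^e$ permutes the coordinates, and so has order dividing $q$. Therefore
\begin{equation}\label{eq-commute}
g_0^{-q}u_qg_0^q-u_q\in\mathfrak{n}.
\end{equation}

Let $V_0=\bbc^d$ and let $V_{i+1}$ be the span of $\mathfrak{n}V_i$. This is a decreasing chain of subspaces with $V_d=\{0\}$, and each $V_i$ is invariant under $g_0$ and under $\mathcal{T}$. Since $\mathfrak{n}$ acts as zero on $V_i/V_{i+1}$, it follows from \eqref{eq-commute} that $g_0^q$ and $u_q$ commute on each of these quotients. On each quotient they can therefore be made triangular simultaneously. Since $g^q=g_0^qu_q$ and $u_q\in H$, the lemma follows.
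\end{proof}

\begin{proposition}\label{prop-group}
Let $K\geq 2$ and let $S\subset\GL_d(\bbc)$ be a finite non-empty set with $\abs{S^{(3)}}\leq K\abs{S}$. For every $\ell\geq 1$ the set $(S\cup S^{-1})^{(\leq\ell)}$ is $K^{O_\ell(1)}$-tame.
\end{proposition}
\begin{proof}
By part (1) of Theorem~\ref{th-tools}, $P=(S\cup S^{-1}\cup\{1\})^{(3)}$ is a $K^{O(1)}$-approximate group. Take $H$ as in Lemma~\ref{lem-cosets}, and $q$ and $L$ as in Lemma~\ref{lem-powers}. The set $P^{(\ell L)}$ is covered by $K^{O_\ell(1)}$ left translates of $P$, and hence by $K^{O_\ell(1)}$ left cosets of $H$.

If $g\in(S\cup S^{-1})^{(\leq\ell)}$ then $g,\ldots,g^L\in P^{(\ell L)}$. Partition these $g$ according to the value of $(gH,\ldots,g^LH)$. There are $K^{O_\ell(1)}$ parts. Fix an element $g_0$ of one part. By Lemma~\ref{lem-powers}, if $\lambda$ is an eigenvalue of any element of that part then $\lambda^q$ lies in the group generated by the eigenvalues of $g_0$ and of the elements of $H$. So the part has spectral rank at most $d+O(\log K)=O(\log K)$.
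\end{proof}

\subsection{Arbitrary matrices}
We now remove the assumption of invertibility, at the price of using longer products.

\begin{proposition}\label{prop-semigroup}
There is a constant $k_0=k_0(d)\geq 3$ such that the following holds. Let $k\geq k_0$, let $A\subset M_d(\bbc)$ be finite and non-empty, and let
\[K=2\abs{A^{(k)}}^{1/\log k}.\]
Then $A^{(\leq d^2)}$ is $K^{O(1)}$-tame.
\end{proposition}
\begin{proof}
Let
\[B=\{w^d : w\in A^{(\leq d^2)}\}\subseteq A^{(\leq d^3)}.\]
Adjoining $d$th roots does not change the rank of a group, so it is enough to show that $B$ is $K^{O(1)}$-tame. The image of $w^d$ is the sum of the generalised eigenspaces of $w$ with non-zero eigenvalue. Hence each $b\in B$ restricts to an automorphism $\bar b$ of $\im b$, and the eigenvalues of $\bar b$ are the non-zero eigenvalues of $b$.

Let $B_r$ be the set of matrices of rank $r$ in $B$. The set $B_0$ has spectral rank $0$, so fix $1\leq r\leq d$. For $b,c\in B_r$ define
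\[F(c,b)=\tr\big((\wedge^rc)(\wedge^rb)\big),\]
where $\wedge^r$ denotes the $r$th exterior power. This is the $r$th elementary symmetric function of the eigenvalues of $cb$. Since $cb$ maps $\bbc^d$ into the $r$-dimensional space $\im c$, we have
\[F(c,b)=\det(cb|_{\im c}).\]
In particular $F(b,b)=(\det\bar b)^2\neq 0$.

Choose $c_1,\ldots,c_m\in B_r$, with $m\leq\binom{d}{r}^2$, so that the matrices $\wedge^rc_i$ span the same space as $\{\wedge^rb : b\in B_r\}$. As $F(c,b)$ is linear in $\wedge^rc$ and $F(b,b)\neq 0$, each $b\in B_r$ has $F(c_i,b)\neq 0$ for some $i$. It is therefore enough to fix $c\in B_r$ and prove that
\[B'=\{b\in B_r : F(c,b)\neq 0\}\]
is $K^{O(1)}$-tame.

Let $E=\im c$ and let $b\in B'$. Let $\phi:E\to\im b$ be the restriction of $b$, and let $\psi:\im b\to E$ be the restriction of $c$. The map $\psi\phi$ is invertible and both spaces have dimension $r$, so $\phi$ and $\psi$ are isomorphisms. Hence
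\[s_1(b)=cb|_E=\psi\phi\quad\textrm{and}\quad s_2(b)=cb^2|_E=\psi\bar b\phi\]
both lie in $\GL(E)$, and
\begin{equation}\label{eq-recover}
s_1(b)^{-1}s_2(b)=\phi^{-1}\bar b\phi.
\end{equation}
Let $S=\{s_1(b),s_2(b) : b\in B'\}$, which is non-empty as $c\in B'$. By \eqref{eq-recover} it is enough to show that $S^{-1}S$ is $K^{O(1)}$-tame.

We claim that
\begin{equation}\label{eq-pad}
\abs{S^{(j)}}\leq k\abs{A^{(k)}}\quad\textrm{whenever }3d^3j\leq k.
\end{equation}
Every element of $S^{(j)}$ has the form $x|_E$, where $xE=E$ and $x\in A^{(t)}$ for some $1\leq t\leq k$. Fix $t$. Write $c^k$ as a product of at least $k$ elements of $A$, and let $p$ be the product of the last $k-t$ factors (the identity if $t=k$). Since $c^k$ is injective on $E$, so is $p$. Therefore $x|_E$ is determined by $px$, which lies in $A^{(k)}$. Summing over $t$ proves \eqref{eq-pad}.

Let $J=\lfloor\log_3(k/(3d^3))\rfloor$. If $k_0$ is large enough then $J\geq\frac12\log k$. By \eqref{eq-pad},
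\[\prod_{0\leq i<J}\frac{\abs{S^{(3^{i+1})}}}{\abs{S^{(3^i)}}}\leq k\abs{A^{(k)}},\]
so for some $i$ the set $U=S^{(3^i)}$ satisfies
\[\frac{\abs{U^{(3)}}}{\abs{U}}\leq\big(k\abs{A^{(k)}}\big)^{2/\log k}=e^2\abs{A^{(k)}}^{2/\log k}\leq K^3.\]
By Proposition~\ref{prop-group}, applied in $\GL(E)\cong\GL_r(\bbc)$ with $\ell=2$, the set $U^{-1}U$ is $K^{O(1)}$-tame. Finally $U$ contains a left translate of $S$, so $S^{-1}S\subseteq U^{-1}U$.
\end{proof}

\section{Additive equations in sums of units}\label{sec-add}

Our arithmetic input is the theorem of Evertse, Schlickewei, and Schmidt \cite{ESS02}, with the bound of Amoroso and Viada \cite[Theorem 6.2]{AmVi09}. We apply their bound to the group $\Gamma^m\leq(\bbc^\times)^m$, which has rank at most $mr$.

\begin{theorem}\label{th-unit}
Let $m\geq 1$ and let $\Gamma\leq\bbc^\times$ have rank at most $r$. The equation
\[z_1+\cdots+z_m=1\]
has at most $(8m)^{4m^4(m+mr+1)}$ solutions in $\Gamma^m$ for which no non-empty subsum of the left-hand side vanishes.
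\end{theorem}

\subsection{A bound on higher energies}
Theorem~\ref{th-unit} is known to control the higher energies of subsets of $\Gamma$, and of sets covered by few cosets of $\Gamma$; see Chang \cite{Ch06} and Agrawal, Bloom, and Petridis \cite{ABP25}. We need a bound for vectors whose coordinates are sums of elements of $\Gamma$. Here a single variable can take part in several vanishing subsums at once.

We handle this with Shearer's inequality \cite{CGFS86}, in the following form. Let $Z$ be a finite set of vectors indexed by a finite set $I$. If $I_1,\ldots,I_n\subseteq I$, and every index lies in at least two of these sets, then
\begin{equation}\label{eq-shearer}
\abs{Z}^2\leq\prod_{j=1}^n\abs{Z_{I_j}},
\end{equation}
where $Z_{I_j}$ is the projection of $Z$ to the coordinates in $I_j$.

\begin{lemma}\label{lem-energy}
Let $\Gamma\leq\bbc^\times$ have rank at most $r$, and let $1\leq e\leq d^2$. Let $Y\subset\bbc^e$ be a finite set such that each coordinate of each $y\in Y$ is a sum of at most $d$ elements of $\Gamma$ (the empty sum is allowed). Then, for all $h\geq 2$,
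\[E_{2h}(Y)\leq\exp\big(O((r+1)h^5\log h)\big)\abs{Y}^h.\]
\end{lemma}
\begin{proof}
We may assume that $-1\in\Gamma$. For each coordinate of each $y\in Y$, fix an expression for it as an ordered sum of as few elements of $\Gamma$ as possible. No non-empty subsum of such an expression vanishes.

Take a solution of \eqref{eq-energy} and substitute these expressions, absorbing the signs into the terms. We obtain one vanishing sum of elements of $\Gamma$ for each of the $e$ coordinates, with at most $n=2hd^3$ terms in total. Choose a partition of each of these sums into minimal non-empty vanishing subsums, which we call blocks. By our choice of expressions, every block contains terms from $y_j$ for at least two different indices $j$.

The \emph{type} of the solution consists of the following data:
\begin{enumerate}
\item the number of terms in each coordinate of each $y_j$;
\item the partition of the positions of the terms into blocks;
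\item for each block, the ratios of its terms to its first term.
\end{enumerate}
There are at most $(d+1)^{2he}n^n$ choices for (1) and (2). If $\gamma_0+\cdots+\gamma_m=0$ is a block then, by minimality, the numbers $z_i=-\gamma_i/\gamma_0$ for $1\leq i\leq m$ form one of the solutions counted in Theorem~\ref{th-unit}. So there are at most $\exp(O((r+1)m^5\log n))$ choices for the ratios in this block. The sum of $m^5$ over all blocks is at most $n^5$. Hence the number of types is at most $\exp(O((r+1)h^5\log h))$.

It remains to show that there are at most $\abs{Y}^h$ solutions of any given type. Let $I$ be the set of blocks. A solution of this type is determined by the vector $z\in\Gamma^I$ which lists the first term of each block. Let $Z$ be the set of vectors which arise in this way, and for $1\leq j\leq 2h$ let $I_j$ be the set of blocks containing a term from $y_j$.

The value of $y_j$ determines at least one term of each block in $I_j$. Since the ratios are fixed, it determines the first term of each of these blocks. Therefore $\abs{Z_{I_j}}\leq\abs{Y}$. Every block lies in at least two of the sets $I_j$, so \eqref{eq-shearer} gives $\abs{Z}^2\leq\abs{Y}^{2h}$.
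\end{proof}

\subsection{From eigenvalues to sums}

\begin{proposition}\label{prop-sums}
Let $K\geq 2$ and let $A\subset M_d(\bbc)$ be finite and non-empty. If $A^{(\leq d^2)}$ is $K$-tame then, for all $h\geq 2$,
\[\abs{hA}\geq K^{-O(h^5\log h)}N(A)^h.\]
\end{proposition}
\begin{proof}
Let $R$ be the unital algebra generated by $A$. Let $R_j$ be the span of the words in $A$ of length at most $j$, where the empty word is the identity. Then $\dim R_0=1$, and if $R_j=R_{j+1}$ then $R_j=R$. So $R$ has a basis $w_1,\ldots,w_e$, with $e\leq d^2$, consisting of words of length at most $d^2-1$. Define a linear map $\pi:R\to\bbc^e$ by
\[\pi(x)=(\tr(xw_1),\ldots,\tr(xw_e)).\]

The kernel of $\pi$ is $\{x\in R : \tr(xy)=0\textrm{ for all }y\in R\}$, which is a two-sided ideal. Each of its elements has $\tr(x^j)=0$ for all $j\geq 1$, and so is nilpotent. Conversely, if $x$ is in the radical then $xy$ is nilpotent, and so has trace zero, for all $y\in R$. The kernel is therefore the radical, and $\abs{\pi(A)}=N(A)$.

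Partition $A^{(\leq d^2)}$ into at most $K$ classes of spectral rank at most $\log K$. For $a\in A$ each product $aw_i$ lies in $A^{(\leq d^2)}$. Sort the elements $a\in A$ according to the classes containing $aw_1,\ldots,aw_e$. This gives at most $K^e$ parts, so for some part $A'$ the set $Y=\pi(A')$ satisfies
\[\abs{Y}\geq K^{-e}N(A).\]
The non-zero eigenvalues of all the matrices $aw_i$, with $a\in A'$ and $1\leq i\leq e$, lie in a group $\Gamma$ of rank at most $e\log K$. Each coordinate of each element of $Y$ is thus a sum of at most $d$ elements of $\Gamma$. Since $\pi$ is linear, \eqref{eq-cs} and Lemma~\ref{lem-energy} give
\[\abs{hA}\geq\abs{hY}\geq K^{-O(h^5\log h)}\abs{Y}^h\geq K^{-O(h^5\log h)}N(A)^h.\qedhere\]
\end{proof}

\section{Many-fold sums and products of matrices}\label{sec-many}

Propositions~\ref{prop-semigroup} and \ref{prop-sums} together give our main inequality.

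\begin{theorem}\label{th-precise}
For every $d\geq 1$ there are constants $C,k_0\geq 3$ such that, for all finite non-empty $A\subset M_d(\bbc)$, all $k\geq k_0$, and all $h\geq 2$,
\[\abs{hA}\geq\big(2\abs{A^{(k)}}^{1/\log k}\big)^{-Ch^5\log h}N(A)^h.\]
\end{theorem}

Theorem~\ref{th-main2} is the case in which $k\geq k_0$ and $\log k\geq C\epsilon^{-1}bh^5\log h$. For Theorem~\ref{th-main} we let $h$ grow with $k$.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $M=\max(\abs{kA},\abs{A^{(k)}})$. We may assume that $\abs{A}\geq 2$. Since $M\geq\abs{A}\geq N(A)$, we may also assume that $k$ is large in terms of $d$, by decreasing $c$ if necessary.

Two distinct elements of $A$ already give $k+1$ different $k$-fold sums. Hence $M^{1/\log k}\geq 2$, and so
\[2\abs{A^{(k)}}^{1/\log k}\leq M^{2/\log k}.\]
With $C$ as in Theorem~\ref{th-precise}, let
\[h=\left\lfloor\left(\frac{\log k}{2C\log\log k}\right)^{1/5}\right\rfloor.\]
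For large $k$ we have $2\leq h\leq\log k$, and so $2Ch^5\log h\leq\log k$. Theorem~\ref{th-precise} now gives
\[M\geq\abs{kA}\geq\abs{hA}\geq M^{-1}N(A)^h.\]
Thus $M\geq N(A)^{h/2}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-algebra}]
Suppose that $\mathcal{D}$ has no non-zero nilpotent element, and let $\mathbb{F}$ be the ground field. After adjoining an identity, the left regular representation embeds $\mathcal{D}$ in $M_d(\mathbb{F})$ with $d=\dim\mathcal{D}+1$. The entries of the elements of a finite set $A\subset\mathcal{D}$ lie in a finitely generated subfield of $\mathbb{F}$, which embeds in $\bbc$. We may therefore regard $A$ as a subset of $M_d(\bbc)$, without changing the sizes of its sum and product sets. No two distinct elements of $A$ have a nilpotent difference, so $N(A)=\abs{A}$ and Theorem~\ref{th-main} applies.

If $\mathcal{D}$ has a non-zero nilpotent element then it contains some $x\neq 0$ with $x^2=0$. The sets $A=\{x,2x,\ldots,nx\}$ have $\abs{kA}\leq kn$ and $\abs{A^{(k)}}=1$ for all $k\geq 2$. Letting $n\to\infty$ shows that the inequality in \eqref{eq-bc} forces $f(k)\leq 1$.
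\end{proof}

\section{On sets with $\abs{AA}$ small}\label{sec-doubling}

It remains to prove Theorem~\ref{th-main3}. In a non-abelian group small doubling does not imply small tripling, but it does so on a large subset. To see this we use the following result of Petridis \cite[Proposition 2.1]{Pe12}.

\begin{lemma}\label{lem-petridis}
Let $X$ and $A$ be finite non-empty subsets of a group. Suppose that $\abs{XA}/\abs{X}\leq\abs{ZA}/\abs{Z}$ for all non-empty $Z\subseteq X$. Then $\abs{WXA}\leq\abs{WX}\abs{XA}/\abs{X}$ for every finite subset $W$ of the group.
\end{lemma}

For Hermitian matrices we first pass to a large subset on which the image is constant.

\begin{lemma}\label{lem-hermitian}
Let $A\subset M_d(\bbc)$ be a finite non-empty set of Hermitian matrices with $\abs{AA}\leq K\abs{A}$. There is a subspace $E\leq\bbc^d$ which is the image of $\gg\abs{A}/K$ elements of $A$.
\end{lemma}
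\begin{proof}
Choose $r$ so that the set $A'$ of elements of rank $r$ has size at least $\abs{A}/(d+1)$. For an $r$-dimensional subspace $E$ let $A_E$ be the set of $a\in A$ with image $E$. All of these have kernel $E^\perp$. Let $n=\max_E\abs{A_E}$.

For $r$-dimensional subspaces write $E\sim E'$ if $E^\perp\cap E'=\{0\}$. Equivalently, the lines $\wedge^rE$ and $\wedge^rE'$ in $\wedge^r\bbc^d$ are not orthogonal. This relation is reflexive and symmetric, and a family of pairwise unrelated subspaces has at most $\binom{d}{r}\leq 2^d$ members. Join two elements of $A'$ if their images are related. The resulting graph has no independent set of size greater than $2^d$, so Tur\'an's theorem gives
\[\sum_{E\sim E'}\abs{A_E}\abs{A_{E'}}\geq 2^{-d}\abs{A'}^2,\]
where the sum is over ordered pairs, including those with $E=E'$.

Suppose that $E\sim E'$ and $a\in A_E$. Then $a$ is injective on $E'$. So the products $ab$ with $b\in A_{E'}$ are distinct, and each has image $E$ and kernel $(E')^\perp$. In particular different pairs $(E,E')$ give different products. Hence
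\[K\abs{A}\geq\abs{AA}\geq\sum_{\substack{E\sim E'\\ A_E\neq\emptyset}}\abs{A_{E'}}\geq\frac1n\sum_{E\sim E'}\abs{A_E}\abs{A_{E'}}\gg\frac{\abs{A}^2}{n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main3}]
In case (1), choose a non-empty $X\subseteq A$ which minimises $\abs{XA}/\abs{X}$. This ratio is at most $K$, and $\abs{XA}\geq\abs{A}$, so $\abs{X}\geq\abs{A}/K$. By Lemma~\ref{lem-petridis},
\[\abs{X^{(3)}}\leq\abs{XXA}\leq K\abs{XX}\leq K^2\abs{A}\leq K^3\abs{X}.\]
By Proposition~\ref{prop-group} the set $X^{(\leq d^2)}$ is $K^{O(1)}$-tame. No two distinct elements of $X$ have a nilpotent difference, so $N(X)=\abs{X}$. Proposition~\ref{prop-sums} now gives
\[\abs{hA}\geq\abs{hX}\geq K^{-O(h^5\log h)}\abs{A}^h.\]

In case (2), take $E$ as in Lemma~\ref{lem-hermitian} and let $A_E$ be the set of elements of $A$ with image $E$. If $E=\{0\}$ then $\abs{A}\ll K$ and there is nothing to prove. Otherwise every element of $A_E$ vanishes on $E^\perp$ and is invertible on $E$. Restriction to $E$ identifies $A_E$ with a set of Hermitian elements of $\GL(E)$, and preserves the sizes of its sum and product sets. A non-zero Hermitian matrix is not nilpotent, and $\abs{A_EA_E}\leq K\abs{A}\leq K^{O(1)}\abs{A_E}$. Case (1) therefore applies to $A_E$, and the result follows since $\abs{A_E}\geq K^{-O(1)}\abs{A}$.
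\end{proof}

\end{document}
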